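\documentclass[12pt]{amsart}

\usepackage{fullpage, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rr}{W\rightarrow O\rightarrow W}
\newcommand{\uu}{W\uparrow O\uparrow W}

\title{A determinantal approach to Yeats's Schur function identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yeats proved a family of equalities between skew Schur functions by Hopf algebraic means. We obtain all of them by adding up the cofactors of one Jacobi--Trudi matrix in two ways, by rows and by columns.
\end{abstract}

\maketitle

\section{Introduction}

Different skew shapes can have the same Schur function, and it is an open problem to say exactly when they do. Billera, Thomas and van Willigenburg \cite{BTvW} solved the problem for ribbons. Their composition of ribbons was extended to other shapes in \cite{RSvW}, and further by McNamara and van Willigenburg \cite{MvW}. The equalities of \cite{MvW} require five hypotheses, of which the last, Hypothesis~V, was conjectured to be superfluous.

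Yeats \cite{Y} found a family of equalities that does not require Hypothesis~V. Her proof passes through a Hopf algebra of shapes, expands a coproduct in bases of ribbons, and controls the unwanted terms by a triple induction. Olson-Harris \cite[Theorem 5.3.9]{OH} later proved the sufficiency half of the classification conjectured in \cite{MvW}, also by Hopf algebraic methods. (For that result we rely on the account of Jin and Li \cite{JL}, and we have not compared the individual steps of its proof with ours.)

This paper proves Yeats's theorem in full from the Jacobi--Trudi identity, with no coproduct, change of basis or induction. The rows and columns of a Jacobi--Trudi matrix are indexed by the positions where the rows of the shape end and begin. For the shapes in question these positions lie in arithmetic progressions with a common difference $n$. Shifting an index by $n$ therefore kills the determinant, except for one row and one column, and the two surviving determinants are the two sides of the identity.

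The idea of filling in a missing corner and then removing a ribbon from either side is Yeats's. Our determinant identity is a form of the classical Murnaghan--Nakayama rule, although that rule is not used, and sorting indices modulo $n$ is the classical device behind cores and quotients \cite[Section I.1]{Mac}. Jin and Li \cite{JL} use the Jacobi--Trudi identity in a different way, to classify equalities between certain thickened ribbons.

\section{Preliminaries and composition of shapes}

The box $(i,j)$ lies in row $i$, counted downwards, in column $j$, and on \textbf{diagonal} $j-i$. A \textbf{shape} is a skew Young diagram, and a \textbf{ribbon} is a connected shape with no $2\times2$ square. A connected shape is in \textbf{standard position} if its southwesternmost box is on diagonal $0$. The subshapes $\eta/\mu$ of $\lambda/\mu$ are said to be \textbf{taken out on the left}, and the subshapes $\lambda/\eta$ \textbf{on the right}.

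Write $s_X$ for the skew Schur function of $X$, and $X\sim Y$ if $s_X=s_Y$. We work over $\Z$, so the identities hold over every commutative ring. Write $X^*$ for the rotation of $X$ by $180$ degrees and $X^t$ for its transpose. Recall that $X\sim X^*$, and that $X\sim Y$ if and only if $X^t\sim Y^t$; see \cite[Chapter 7]{St}.

Following \cite{MvW,Y}, a shape $\gamma$ is a $\rr$ \textbf{shape} if it is a disjoint union $W_1\sqcup O\sqcup W_2$ in which
\begin{itemize}
\item $W_1$ and $W_2$ are translates of a connected shape $W$, containing the southwesternmost and the northeasternmost box of $\gamma$ respectively;
\item $W_1\cup O$ and $O\cup W_2$ are connected shapes;
\item some diagonal lies strictly between $W_1$ and $W_2$;
\item the west neighbour of the southwesternmost box of $O$ is in $W_1$, and the east neighbour of the northeasternmost box of $O$ is in $W_2$.
\end{itemize}
The $\uu$ \textbf{shapes} are the transposes of these. In either case, put $\gamma$ in standard position, let $w$ be the number of diagonals of $W$, and write
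\[
W_2=W_1+v,\qquad v=(-r,\,n-r).
\]
Thus $W_1$ occupies diagonals $0,\dots,w-1$ and $W_2$ occupies diagonals $n,\dots,n+w-1$, with $w<n$.

\begin{definition}
Let $D$ be a connected shape. The \textbf{composition} $D\circ\gamma$ is the union, over the boxes $u=(i,j)$ of $D$, of the translates
\[
\gamma_u=\begin{cases}
\gamma+(j-i)v+(i,i)&\text{if $\gamma$ is $\rr$},\\
\gamma+(j-i)v+(j,j)&\text{if $\gamma$ is $\uu$}.
\end{cases}
\]
\end{definition}

This is the composition of \cite{Y}, written in coordinates: neighbouring copies either share a copy of $W$, or have copies of $W$ one diagonal step apart. As part of the construction, $D\circ\gamma$ is again a connected shape \cite[Section 3]{MvW}. The formulas show that
\begin{equation}\label{eq sym}
(D\circ\gamma)^*=D^*\circ\gamma^*,\qquad (D\circ\gamma)^t=D^t\circ\gamma^t .
\end{equation}
Rotation preserves the type of $\gamma$ and the numbers $n$ and $w$, while transposition exchanges the two types.

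\section{The Jacobi--Trudi determinant}

Let $h_k$ be the complete homogeneous symmetric functions, with $h_0=1$ and $h_k=0$ for $k<0$. For lists of integers $\mathbf a,\mathbf b$ of the same length put
\[
J(\mathbf a;\mathbf b)=\det(h_{a_i-b_j}).
\]
For a connected shape $X=\lambda/\mu$, with $i$ running over its rows, put
\[
L(X)=\{\mu_i-i+1\},\qquad R(X)=\{\lambda_i-i+1\}.
\]
So $L(X)$ records the diagonal of the first box of each row, and $R(X)$ the diagonal just after the last box. The Jacobi--Trudi identity \cite[Theorem 7.16.1]{St} states that
\begin{equation}\label{eq JT}
s_X=J(R(X);L(X))
\end{equation}
when both sets are listed in decreasing order. Other orders affect only the sign.

\begin{lemma}\label{lem cofactor}
Let $n\ge1$, $a_1,\dots,a_p\le N$ and $b_1,\dots,b_p\ge0$ be integers. Suppose that, for every $i<p$, the number $a_i-n$ is negative or occurs in $\mathbf a$, and the number $b_i+n$ exceeds $N$ or occurs in $\mathbf b$. Then
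\[
J(a_1,\dots,a_{p-1},a_p-n;\,\mathbf b)=J(\mathbf a;\,b_1,\dots,b_{p-1},b_p+n).
\]
\end{lemma}

\begin{proof}
Let $C_{ij}$ be the cofactors of $(h_{a_i-b_j})$, and consider $\sum_{i,j}h_{a_i-b_j-n}C_{ij}$. For fixed $i$, the sum over $j$ is the determinant with $a_i$ lowered by $n$. If $i<p$, that determinant has a zero row or two equal rows. So the double sum equals the left side. Summing by columns instead gives the right side.
\end{proof}

\section{Results}

The goal is Theorem~\ref{main thm}, which says that $\beta\circ\gamma\sim\beta^*\circ\gamma$ when $\beta$ is a rectangle missing its lower right corner and $\gamma$ has no loose end ribbons. We first recall that hypothesis, and then compute $L$ and $R$ for a composition.

\begin{definition}
Let $\gamma$ be $\rr$. Its \textbf{top key ribbon} consists of the $n$ consecutive boxes of its northwest border that end on the last diagonal of $O$. Its \textbf{bottom key ribbon} consists of the $n$ consecutive boxes of its southeast border that begin on the first diagonal of $O$. We say that $\gamma$ has \textbf{no loose end ribbons} if
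\begin{itemize}
\item no ribbon of size $n$ that begins on an earlier diagonal than the top key ribbon can be taken out of $\gamma$ on the left, and
\item no ribbon of size $n$ that ends on a later diagonal than the bottom key ribbon can be taken out of $\gamma$ on the right.
\end{itemize}
A $\uu$ shape has no loose end ribbons if its transpose has none.
\end{definition}

These are the definitions of \cite{Y}. There the key ribbons are located in the union of $\gamma$ and $\gamma+v$, as running from one copy of $O$ to the next; this selects the same diagonals within a copy of $\gamma$. Note that rotation exchanges the two key ribbons and the two conditions.

For a connected shape $X$, continue its northwest border ribbon forever, southwards from its first box and eastwards from its last. Let $t_X(c)$ be the row in which this infinite ribbon meets diagonal $c$. Each difference $t_X(c-1)-t_X(c)$ is $0$ or $1$, and from the first diagonal of $X$ onwards,
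\begin{equation}\label{eq step}
t_X(c-1)-t_X(c)=1\iff c\in L(X).
\end{equation}
The infinite ribbon is the border of the region weakly southeast of $X$. Hence the function $t$ of a union is the minimum of the functions $t$ of its parts.

\begin{lemma}\label{lem cross}
Let $X$ and $Y$ be disjoint connected shapes, and suppose some box $x\in X$ has its east neighbour in $Y$. Then $t_X<t_Y$ on every diagonal that meets $X$.
\end{lemma}

\begin{proof}
The east neighbour of $x$ begins a row of $Y$, so $t_Y-t_X>0$ on the diagonal of $x$. This difference changes by at most $1$ at each step, and it cannot vanish on a diagonal that meets both shapes. It weakly increases as we move away from the diagonals of $Y$, because the steps of $t_Y$ are all $1$ before those diagonals and all $0$ after them.
\end{proof}

In the next two statements $\gamma$ is a $\rr$ shape with no loose end ribbons, and its top key ribbon occupies diagonals $e,\dots,q$. Thus $q=e+n-1$ is the last diagonal of $O$. Since diagonal $n-1$ meets $O$ and diagonal $q+1$ meets $W_2$, we have $0\le e<w$.

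\begin{lemma}\label{lem periodic}
There is a function $T\colon\Z\to\Z$ with $T(c+n)=T(c)-r$ for all $c$, with $T(e-1)=T(e)$, and with
\begin{equation}\label{eq T}
t_\gamma(c)=\begin{cases}T(c)+1&\text{if }-1\le c<e,\\ T(c)&\text{if }e\le c\le n+w.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem cross}, $t_{W_1}<t_{O\cup W_2}$ on $[0,w-1]$. The weak inequality then holds on $[-1,w]$, so $t_\gamma=t_{W_1}$ there. Hence, for $n-1\le c\le n+w$,
\[
d(c):=t_\gamma(c-n)-r-t_\gamma(c)=t_{W_2}(c)-t_\gamma(c).
\]
For $c>q$ we have $d(c)=0$, since only $W_2$ meets the diagonals after $q$. For $c\le q$ we have $d(c)>0$, by Lemma~\ref{lem cross} applied to $W_1\cup O$ and $W_2$. As $d$ changes by at most $1$ at each step, $d(q)=1$.

By \eqref{eq step}, a descent $d(c-1)>d(c)$ means that $c-n\in L(\gamma)$ and $c\notin L(\gamma)$. The border ribbon on diagonals $c-n,\dots,c-1$ then has nothing west of its first box and nothing north of its last, so it can be taken out on the left. For $n\le c\le q$ it would be a loose end ribbon. So $d$ is weakly increasing on $[n-1,q]$, and therefore equals $1$ there.

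Define $T$ by $T=t_\gamma$ on $[e,q]$ and $T(c+n)=T(c)-r$. The values of $d$ just found give \eqref{eq T}. The descent at $q+1$ gives $q+1\notin L(\gamma)$, so $T(q)=T(q+1)$, and hence $T(e-1)=T(e)$.
\end{proof}

\begin{prop}\label{prop ends}
There are integers $e,f\in[0,w]$ and unions $P,Q$ of residue classes modulo $n$, depending only on $\gamma$, with the following property. If $D$ is a connected shape in standard position with $m$ diagonals, and $N=mn+w$, then
\begin{align*}
L(D\circ\gamma)&=(P\cap[0,N])\ \sqcup\ (e+nL(D)),\\
R(D\circ\gamma)&=(Q\cap[0,N])\ \sqcup\ (f+nR(D)).
\end{align*}
\end{prop}

\begin{proof}
The shape $D\circ\gamma$ occupies diagonals $0,\dots,N-1$. Put $\kappa(c)=\lfloor(c-e)/n\rfloor$. Regarded as a shape, a single box $u=(i,j)$ has $t_u(k)=i+\max(0,j-i-k)$. So \eqref{eq T} and its translates say that
\[
t_{\gamma_u}(c)=T(c)+t_u(\kappa(c))
\]
whenever diagonal $c$ meets $\gamma_u$ or is adjacent to one that does. For $-1\le c\le N$, the value $t_{D\circ\gamma}(c)$ is the minimum of $t_{\gamma_u}(c)$ over these boxes $u$. All of them have $t_u(\kappa(c))\ge t_D(\kappa(c))$, and one gives equality: the northwesternmost box of $D$ on diagonal $\kappa(c)$, or on the nearest diagonal of $D$ if $\kappa(c)$ is $-1$ or $m$. Therefore
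\[
t_{D\circ\gamma}(c)=T(c)+t_D(\kappa(c))\qquad(-1\le c\le N).
\]
In passing from $c-1$ to $c$, only the second term can change if $c\equiv e\pmod n$, and only the first can change otherwise. By \eqref{eq step}, this is the formula for $L$, with $P=\{c:T(c-1)-T(c)=1\}$.

Now apply that formula to $D^*$ and $\gamma^*$, with $e^*,P^*$ in place of $e,P$. In standard position, $L(D^*)=m-R(D)$, and $R(D\circ\gamma)=N-L(D^*\circ\gamma^*)$ by \eqref{eq sym}. This gives the formula for $R$, with $f=w-e^*$ and $Q=w-P^*$.
\end{proof}

\begin{thm}[Yeats \cite{Y}]\label{main thm}
Let $\beta$ be obtained from a rectangle by deleting its lower right corner box, and let $\gamma$ be a $\rr$ or $\uu$ shape with no loose end ribbons. Then $\beta\circ\gamma\sim\beta^*\circ\gamma$.
\end{thm}

\begin{proof}
By transposing and using \eqref{eq sym}, we may assume that $\gamma$ is $\rr$. Let the rectangle $\rho$ have $\ell$ rows and $k$ columns. We may assume $k,\ell\ge2$, since otherwise $\beta=\beta^*$. Then $\rho$, $\beta$ and $\beta^*$ are connected and each has $m=k+\ell-1$ diagonals. In standard position,
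\[
L(\rho)=\{0,\dots,\ell-1\},\qquad R(\rho)=\{k,\dots,m\}.
\]
Passing from $\rho$ to $\beta$ only lowers $k$ to $k-1$ in $R$, and passing to $\beta^*$ only raises $\ell-1$ to $\ell$ in $L$.

Let $\mathbf a$ list $R(\rho\circ\gamma)$ with $f+nk$ last, and let $\mathbf b$ list $L(\rho\circ\gamma)$ with $e+n(\ell-1)$ last. By Proposition~\ref{prop ends}, these lists satisfy the hypotheses of Lemma~\ref{lem cofactor}. By the same proposition and \eqref{eq JT}, the two sides of that lemma are $\pm s_{\beta\circ\gamma}$ and $\pm s_{\beta^*\circ\gamma}$. Skew Schur functions are nonzero and have nonnegative coefficients, so the signs agree.
\end{proof}

Rotating $\beta^*\circ\gamma$ recovers Yeats's corollary as well.

\begin{cor}
Under the same hypotheses, $\beta\circ\gamma\sim\beta\circ\gamma^*$.
\end{cor}

\section{Discussion}

Consider the example of McNamara and van Willigenburg that is treated at the end of \cite{Y}. It has $\beta=(2,1)$ and
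\[
\gamma=(4,4,2,2)/(2,1)=\begin{matrix}&&O&W\\&O&O&W\\W&O\\W&O\end{matrix}\ .
\]
Here $n=5$, $w=2$, $e=f=1$ and $N=17$. With $\rho=(2,2)$, the lists in the proof are
\[
\mathbf a=(2,7,12,17,\ \ 3,8,13,\ \ 16,11),\qquad
\mathbf b=(0,5,10,15,\ \ 3,8,13,\ \ 1,6).
\]
The only entry of $\mathbf a$ that can be lowered by $5$ without killing the determinant is $11$, and the only entry of $\mathbf b$ that can be raised by $5$ is $6$. The result is
\[
(9,9,7,7,4,4,4,2,2)/(7,6,4,3,2,2,1)\ \sim\ (9,9,7,7,7,5,5,2,2)/(7,6,5,5,4,2,1).
\]

Yeats asked whether the restriction on $\beta$ can be relaxed. Although the proof of Theorem~\ref{main thm} is complete, it is worth recording that the same lemmas remove the restriction altogether. In view of \cite{OH} we claim no novelty for the statement. The extra ingredient, borrowed from the proof in \cite{MvW}, is Sylvester's identity: if $\Delta$ is the minor of a square matrix $M$ that omits the last $\ell$ rows and columns, then the $\ell\times\ell$ matrix of minors obtained by restoring one row and one column has determinant $\Delta^{\ell-1}\det M$.

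\begin{prop}
Let $\gamma$ be as in Theorem~\ref{main thm}. If $D\sim D'$ are connected shapes, then $D\circ\gamma\sim D'\circ\gamma$.
\end{prop}

\begin{proof}
Assume again that $\gamma$ is $\rr$. The number of columns of $D$ is the degree of $s_D$ in one variable, and the number $\ell$ of rows is that of $s_{D^t}$. So $D$ and $D'$ have the same $\ell$, and the same number $m$ of diagonals. Let $\mathbf a^0$ and $\mathbf b^0$ list $Q\cap[0,N]$ and $P\cap[0,N]$, which have equal size by Proposition~\ref{prop ends}. Put
\[
\Delta=J(\mathbf a^0;\mathbf b^0),\qquad G(a,b)=J(\mathbf a^0,a;\,\mathbf b^0,b),\qquad g_k=G(f+nk,e).
\]
For $k<0$ we have $g_k=0$, since $f<n$ makes the last row zero. Lemma~\ref{lem cofactor} gives $G(a,b+n)=G(a-n,b)$ for $a\le N$ and $b\ge0$. Hence $G(f+ni,e+nj)=g_{i-j}$ for $i\le m$ and $j\ge0$, and Sylvester's identity gives
\[
\Delta^{\ell-1}s_{D\circ\gamma}=\pm\det(g_{i-j})_{i\in R(D),\,j\in L(D)}.
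\]
Up to sign, the right side is a form of degree $\ell$ in $g_0,g_1,\dots$ that becomes $s_D$ under $g_k\mapsto h_k$. Since $h_1,h_2,\dots$ are algebraically independent, $s_D$ and $\ell$ determine this form. So $\Delta^{\ell-1}s_{D\circ\gamma}=\pm\Delta^{\ell-1}s_{D'\circ\gamma}$, and it remains only to see that $\Delta\ne0$.

Let $X$ be the composition of a row of $m$ boxes with $\gamma$, and list $R(X)$ and $L(X)$ in decreasing order as $(a_i)$ and $(b_i)$. Connectedness gives $a_{i+1}\ge b_i$. Deleting one entry from each list leaves $\mathbf a^0$ and $\mathbf b^0$, in decreasing order, and these satisfy $a^0_i\ge a_{i+1}\ge b_i\ge b^0_i$. So $\pm\Delta$ is the Jacobi--Trudi determinant of a skew shape, possibly empty, and is nonzero.
\end{proof}

We have not treated the mixed shapes $W\rightarrow O\uparrow W$ and $W\uparrow O\rightarrow W$ of \cite{MvW}, which lie outside Yeats's theorem. Their composition is defined differently, and Proposition~\ref{prop ends} would have to be adapted to them.

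\end{document}
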